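# A short proof of the theorems of Klarreich and Schleimer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short argument that identifies the Gromov boundaries of the curve graph, the arc and curve graph, and the arc graph with spaces of laminations. It treats closed and punctured surfaces together. The main observation is that transverse measure is subadditive under surgery, so curves or arcs whose measure tends to zero converge at infinity.

## 1. Introduction

Let $S$ be a connected, oriented, complete hyperbolic surface of finite area, closed or with cusps. A *curve* is a simple closed geodesic. An *arc* is a simple geodesic with both ends in cusps. The graph $\mathcal{AC}(S)$ has the curves and arcs as vertices, with edges for disjointness. The arcs span the subgraph $\mathcal A(S)$.

A *lamination* is a nonempty closed union of disjoint simple complete geodesics. It is *minimal* if it is compact and every leaf is dense in it. A minimal lamination $L$ other than a curve fills a subsurface $Y_L$. Let $\mathcal{EL}(S)$ be the set of such $L$ with $Y_L=S$, and $\mathcal{EL}_0(S)$ the set of those for which $Y_L$ contains every cusp. Both carry the coarse Hausdorff topology, recalled in §2.

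Throughout, the pair $(X,\mathcal E)$ is either $(\mathcal{AC}(S),\mathcal{EL}(S))$ or, if $S$ has cusps, $(\mathcal A(S),\mathcal{EL}_0(S))$.

**Theorem** (Klarreich; Schleimer). *There is a $\mathrm{Mod}(S)$-equivariant homeomorphism $F\colon\mathcal E\to\partial X$. A sequence of vertices converges to $F(L)$ if and only if each of its Hausdorff accumulation points contains $L$.*

For closed $S$, the graph $\mathcal{AC}(S)$ is the curve graph. In general, the curve graph includes quasi-isometrically into $\mathcal{AC}(S)$ with coarsely dense image whenever it is nonempty and connected, so the theorem describes its boundary too.

### Previous proofs

Klarreich [Kl] proved the curve graph case using Teichmüller theory, and Hamenstädt [Ha] reproved it using train tracks. The arc graph case is due to Schleimer (unpublished; see [P1]).

The simplest proof I know is Pho-On's [P1]. It extends the unicorn paths of Hensel, Przytycki and Webb [HPW] to infinite paths. It reaches closed surfaces by adding a puncture, using the Birman–Series theorem, a change of metric, and minimality of the action on $\mathcal{EL}(S)$. Pho-On's thesis [P2] also works with the bicorn curves of Przytycki and Sisto [PS]. Infinite surgery paths remain the method in later work on related graphs [Ra, ABV]. Bowden, Hensel and Webb [BHW] use bicorns and transverse measures to study boundary points of the fine curve graph.

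### What is new

The proof is new, and it simplifies [P1] in three ways.

1. **No infinite paths.** We put a transverse measure $\mu$ on $L$ and define $F(L)$ as the limit of any sequence $e_k$ with $\mu(e_k)\to0$. Convergence follows from the inequality $\mu(c)\le\mu(a)+\mu(b)$ for a surgery $c$ of $a$ and $b$. This replaces infinite unicorn paths, the finite and infinite subpath lemmas, the uniform fellow-travelling estimate, and the comparison of different asymptotic rays.
2. **One argument for all cases.** Collapsing the cusps to a single point turns unicorns into bicorns. No reduction from closed to punctured surfaces is needed.
3. **No separate continuity estimates.** We prove the convergence criterion first. Bijectivity, continuity in both directions and equivariance follow from it in a few lines.

Section 3 is the argument of [HPW] and [PS] in a common form. Lemma 2 is the argument of Kobayashi [Ko] and Luo (see [MM]). Proposition 7 follows Pho-On's idea of contradicting convergence by exhibiting bounded surgeries. All three are proved here. We cite only the textbook facts of §2 and a standard hyperbolicity criterion for graphs.

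## 2. Background

Two geodesics *cross* if they meet transversely. Let $S^0$ be the compact surface obtained by removing small open cusp neighbourhoods. We take them so small that a simple complete geodesic meeting the closure of one runs straight out of that cusp. Lengths of arcs are measured in $S^0$. Only finitely many vertices have length below a given bound.

### The graph

The graph $X$ is connected; write $d$ for its metric. Up to $\mathrm{Mod}(S)$, only finitely many pairs of vertices cross at most $k$ times. So such pairs are at distance at most some number $f(k)\ge1$. We use two further elementary facts.

* If $S$ is closed and $d(a,b)\ge3$, then $a\cup b$ cuts $S$ into discs, so it meets every complete geodesic.
* If a component of the complement of some disjoint curves contains a cusp, then it contains an arc. (Go from the cusp to a boundary curve, around it, and back.)

The Gromov product is $(x\cdot y)_w=\frac12\big(d(w,x)+d(w,y)-d(x,y)\big)$. In a hyperbolic graph, a sequence $(a_n)$ converges to a boundary point if and only if $(a_n\cdot a_m)_w\to\infty$ as $n,m\to\infty$. This does not depend on $w$. The product extends to the boundary, where $x_n\to\xi$ means $(x_n\cdot\xi)_w\to\infty$. For some $\delta$ it satisfies
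$$(x\cdot z)_w\ge\min\{(x\cdot y)_w,(y\cdot z)_w\}-\delta.\tag{1}$$
The boundary is metrizable. See [BH, III.H.3].

### Laminations

We use the following standard facts [CEG, Chapter I.4], [CB, Chapters 3–4].

**(L1)** With the Hausdorff metric on their intersections with $S^0$, the laminations form a compact space. The group $\mathrm{Mod}(S)$ acts on it by homeomorphisms that preserve inclusion. Hausdorff convergence implies convergence of tangent directions, so crossing is an open condition.

**(L2)** The closure of a simple complete geodesic $r$ is a lamination. If $r(t)\in S^0$ for all $t\ge0$, then the set $\omega(r)$ of accumulation points of $r(t)$ as $t\to+\infty$ is a minimal sublamination. Consequently, if the interior of a geodesic segment crosses $\omega(r)$, then $r$ crosses it at arbitrarily large times.

**(L3)** Each complementary region of a lamination completes to a finite-area hyperbolic surface with geodesic boundary. The ends of its noncompact boundary geodesics are asymptotic in pairs, forming *spikes*.

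**(L4)** Let $L$ be minimal and not a curve. The open subsurface $Y_L$ is bounded by curves, and the components of $Y_L\setminus L$ are ideal polygons, once-punctured ideal polygons, and crowns around the boundary curves. A complete geodesic inside such a component has an end in a spike. Hence every lamination that meets $Y_L$ meets $L$.

For $L\in\mathcal E$ and a lamination $\Lambda$, put
$$h(L,\Lambda)=\max_{x\in L}\operatorname{dist}(x,\Lambda\cap S^0).$$
Write $\Lambda_n\rightsquigarrow L$ if $h(L,\Lambda_n)\to0$. By compactness, this says exactly that every Hausdorff accumulation point of $(\Lambda_n)$ contains $L$.

The *coarse Hausdorff topology* on $\mathcal E$ is generated by the sets $\{L':h(L,L')<\varepsilon\}$. By the triangle inequality for $h$, these form a neighbourhood basis at $L$. So $\mathcal E$ is first countable, and convergence in $\mathcal E$ is $\rightsquigarrow$.

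### Rays

Let $V$ be the set of curves if $S$ is closed, and the set of arcs otherwise. Every vertex of $X$ is within distance $1$ of $V$. Fix $o\in V$ and write $(x\cdot y)=(x\cdot y)_o$.

A *ray* is a unit-speed geodesic $r\colon\mathbb R\to S$ that does not cross itself. If $S$ has cusps, we also require that $r$ comes out of a cusp and enters $S^0$ at time $0$. Rays converge when their tangent vectors at time $0$ do, and they form a compact space. Every element of $V$ can be parametrized as a ray. So every sequence in $V$ has a subsequence that converges both to a ray and, in the Hausdorff metric, to a lamination containing that ray.

**Lemma 1.** *Let $L\in\mathcal E$.*

(a) *Let $\Lambda$ be a Hausdorff limit of vertices, or of elements of $\mathcal E$. If $\Lambda$ does not cross $L$, then $\Lambda\supseteq L$. In particular, $L$ crosses every vertex and every other element of $\mathcal E$.*

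(b) *If $a_n\rightsquigarrow L$ and $d(a_n,b_n)\le1$, then $b_n\rightsquigarrow L$.*

(c) *Some ray does not cross $L$, and every such ray $r$ has $\omega(r)=L$.*

(d) *A minimal lamination $\lambda\notin\mathcal E$ is disjoint from some vertex.*

*Proof.* (a) It suffices to show that $\Lambda$ meets $Y_L$. Then by (L4) it meets $L$, so it shares a leaf with $L$, so it contains $L$. There is nothing to show if $Y_L=S$. Otherwise $X=\mathcal A(S)$, and we fix an arc $w\subset Y_L$. Every vertex meets $\partial S^0$, and every element of $\mathcal E$ meets $w\cap S^0$ by (L4). So $\Lambda$ meets one of these two compact subsets of $Y_L$.

(b) Along any subsequence where both sequences have Hausdorff limits, these limits do not cross. The first contains $L$, so the second does too, by (a).

(c) If $S$ is closed, the rays not crossing $L$ are its leaves and the diagonals of its complementary polygons. Otherwise each cusp lies in a once-punctured polygon, and they are the rays from a cusp into a spike of its polygon. In each case $\omega(r)$ is a sublamination of $L$, hence equals $L$.

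(d) If $\lambda$ is a curve, take an element of $V$ in its complement. Otherwise take a boundary curve of $Y_\lambda$ if $X=\mathcal{AC}(S)$, and an arc outside $Y_\lambda$ if $X=\mathcal A(S)$. ∎

**Lemma 2.** *If $a_n\rightsquigarrow L\in\mathcal E$, then $d(o,a_n)\to\infty$.*

*Proof.* Otherwise a subsequence lies at a constant distance $R$ from $o$. Move each term one step towards $o$, and do this $R$ times. By Lemma 1(b), the constant sequence $o$ satisfies $o\rightsquigarrow L$. Then $L\subseteq o$, which is absurd. ∎

## 3. Surgery

Let $\hat S=S$ if $S$ is closed. Otherwise let $\hat S=S\cup\{\infty\}$ be the one-point compactification. We regard elements of $V$ as circles in $\hat S$. Two distinct ones have finitely many common points.

A *segment* of a ray $r$ is an embedded interval of the form $r([s,t])$ if $S$ is closed, and of the form $\{\infty\}\cup r((-\infty,t])$ otherwise. Segments of an element of $V$ may use any of its parametrizations as a ray.

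A *surgery* of distinct $a,b\in V$ is a circle $\alpha\cup\beta$, where $\alpha\subset a$ and $\beta\subset b$ are segments with the same endpoints and no other common point. It is essential, because distinct geodesics of $\mathbb H^2$ share at most one point of $\mathbb H^2\cup\partial\mathbb H^2$. So it represents an element of $V$. Let $B(a,b)\subset V$ consist of $a$, $b$ and their surgeries, with $B(a,a)=\{a\}$.

If segments $\alpha\subset a$ and $\beta\subset b$ have at least two common points, then $\alpha\cup\beta$ contains a surgery. To find it, follow $\beta$ from one point of $\alpha$ to the next, starting at $\infty$ if $S$ has cusps, and return along $\alpha$.

We use the following criterion of Masur and Schleimer [MS], in Bowditch's form [Bo, Proposition 3.1].

> Suppose each pair of vertices $x,y$ of a connected graph is assigned a connected subgraph $\mathcal L(x,y)$ containing $x$ and $y$. Suppose that, for some $M$, each $\mathcal L(x,y)$ lies in the $M$-neighbourhood of $\mathcal L(x,z)\cup\mathcal L(z,y)$ for every $z$, and has diameter at most $M$ if $d(x,y)\le1$. Then the graph is hyperbolic, and $\mathcal L(x,y)$ is at uniformly bounded Hausdorff distance from any geodesic from $x$ to $y$.

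**Proposition 3.** *The graph $X$ is hyperbolic, and there is $D$ such that for all $a,b\in V$ and all vertices $w$,*
$$\big|(a\cdot b)_w-d(w,B(a,b))\big|\le D.\tag{2}$$

*Proof.* Put $K=f(2)$. If the intersection of two of our circles has at most two components, then after a small isotopy they cross at most twice. So they are at distance at most $K$.

*Chains.* Let $c=\alpha\cup\beta$ be a surgery of $a$ and $b$, with corners $p$ and $q\ne\infty$. If $b$ misses the interior of $\alpha$, then $b\cap c=\beta$, so $d(b,c)\le K$. Otherwise extend $\beta$ past $q$ until it next meets $\alpha$, and return along $\alpha$ to $p$. This gives a surgery $c'$ with $c\cap c'$ connected, whose segment of $a$ contains fewer points of $b$.

By induction, $c$ is joined to $b$ within $B(a,b)$ by steps of length at most $K$. By symmetry it is also joined to $a$. If there is no surgery, then $d(a,b)\le K$. So the $K$-neighbourhood of $B(a,b)$ is connected.

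*Slim triangles.* Let $c=\alpha\cup\beta$ be as above and let $z\in V\setminus\{a,b\}$. If $|z\cap c|\le2$, then $d(z,c)\le K$. Otherwise take a segment $\zeta$ of $z$ that meets $c$ in exactly three points. Two of them lie on $\alpha$, say. Then $\alpha\cup\zeta$ contains a surgery $c'$ of $a$ and $z$. The set $c\cap c'$ consists of an interval and at most one more point, so $d(c,c')\le K$. Hence, for all $z\in V$, the set $B(a,b)$ lies within distance $K$ of $B(a,z)\cup B(z,b)$.

*The criterion.* For each vertex $x$ choose $\hat x\in V$ with $d(x,\hat x)\le1$, taking $\hat x=x$ if $x\in V$. Let $\mathcal L(x,y)$ be spanned by the $K$-neighbourhood of $B(\hat x,\hat y)$. Only the diameter condition remains to be checked.

If $d(x,y)\le1$, choose $z\in V$ crossing neither $x$ nor $y$. Then $B(\hat x,z)$ lies within distance $1$ of $x$, and $B(z,\hat y)$ within distance $1$ of $y$. Slimness now bounds the diameter of $\mathcal L(x,y)$.

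So the criterion applies. Inequality (2) follows because, in a hyperbolic graph, $(a\cdot b)_w$ differs by a bounded amount from the distance between $w$ and a geodesic $[a,b]$. ∎

## 4. From laminations to boundary points

Fix $L\in\mathcal E$ and a *transverse measure* $\mu$ on it. This is a nonzero, locally finite, $\pi_1(S)$-invariant measure on the set of lifts to $\mathbb H^2$ of leaves of $L$.

Such a measure exists. The geodesic flow on the compact set of unit vectors tangent to $L$ has an invariant probability measure, which locally has the form $\mu\times dt$. The measure $\mu$ has full support because $L$ is minimal. It has no atoms because every leaf has infinite length.

For a geodesic segment or an arc $\sigma$, let $\mu(\sigma)$ be the measure of the set of leaves crossing a lift of $\sigma$. For a curve, use one period. If $c\in V$ is represented by a circle $\alpha\cup\beta$ made of two geodesic segments, then
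$$\mu(c)\le\mu(\alpha)+\mu(\beta).\tag{3}$$
Indeed, a leaf crossing a lift of $c$ separates its ideal endpoints, so it meets the corresponding lift of $\alpha\cup\beta$. (For a curve, count leaves modulo the stabilizer of the lift.)

**Lemma 4.** *If $e_k\in V$ and $\mu(e_k)\to0$, then $e_k\rightsquigarrow L$, and $(e_k)$ converges to a point of $\partial X$.*

*Proof.* Suppose a Hausdorff accumulation point of $(e_k)$ crosses $L$. Then, for infinitely many $k$, a lift of a short piece of $e_k$ crosses every leaf in a fixed nonempty open set of leaves. That set has positive measure, contradicting $\mu(e_k)\to0$. So $e_k\rightsquigarrow L$ by Lemma 1(a), and $d(o,e_k)\to\infty$ by Lemma 2.

This holds for every such sequence. So for each $R$ there is $\varepsilon>0$ such that every $c\in V$ with $\mu(c)<\varepsilon$ has $d(o,c)>R$. By (3), every $c\in B(e_k,e_l)$ satisfies
$$\mu(c)\le\mu(e_k)+\mu(e_l).$$
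Hence $d(o,B(e_k,e_l))\to\infty$ as $k,l\to\infty$, and (2) gives $(e_k\cdot e_l)\to\infty$. ∎

**Lemma 5.** *Let $r$ be a ray not crossing $L$, and let $\varepsilon>0$. There is $e\in V$ with $\mu(e)<\varepsilon$ such that $e\in B(o,a)$ for every $a\in V$ that is sufficiently close to $r$ as a ray.*

*Proof.* Let $x$ be a point where $o$ crosses $L$. If $S$ has cusps, take the first such point along $o$. Since $\mu$ has no atoms, $x$ lies in the interior of a segment $\alpha$ of $o$ with $\mu(\alpha)<\varepsilon$. Choose the finite endpoints of $\alpha$ off the countable set $o\cap r$.

Since $\omega(r)=L$, the ray $r$ crosses $\alpha$ infinitely often. Let $\rho$ be a segment of $r$ between two consecutive meetings with $\alpha$, starting at $\infty$ if $S$ has cusps. Close up $\rho$ along $\alpha$. As in §3, the resulting circle represents some $e\in V$. Since $\mu(\rho)=0$, inequality (3) gives $\mu(e)<\varepsilon$.

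By transversality, any $a\in V$ close enough to $r$ has a segment close to $\rho$ that meets $\alpha$ exactly in its endpoints. Closing it up along $\alpha$ gives a surgery of $o$ and $a$ homotopic to $e$. ∎

By Lemmas 1(c) and 5, there are sequences in $V$ with $\mu(e_k)\to0$. By Lemma 4 they converge in $X\cup\partial X$. They all have the same limit, since any two can be interleaved. **Define $F(L)$ to be this limit.**

**Proposition 6.** *If $a_n$ are vertices and $a_n\rightsquigarrow L$, then $a_n\to F(L)$.*

*Proof.* By Lemma 1(b) we may assume $a_n\in V$. It suffices to show that every subsequence has a further subsequence converging to $F(L)$. So we may assume that $a_n$ converges to a ray $r$ and has a Hausdorff limit. This limit contains both $r$ and $L$, so $r$ does not cross $L$.

Lemma 5 gives $e_k\in V$ with $\mu(e_k)<1/k$ such that, for each $k$, we have $e_k\in B(o,a_n)$ for all large $n$. For such $n$, inequality (2) gives
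$$(a_n\cdot e_k)=d(o,e_k)-(o\cdot a_n)_{e_k}\ge d(o,e_k)-D.$$
By (1),
$$\liminf_{n\to\infty}\,(a_n\cdot F(L))\ge\min\{d(o,e_k)-D,\ (e_k\cdot F(L))\}-\delta.$$
The right side tends to infinity with $k$, because $e_k\to F(L)$. ∎

## 5. From boundary points to laminations

Inequality (2) has the following immediate consequence.

**(★)** *Let $\alpha$ and $\beta$ be segments of distinct $a,b\in V$ with at least two common points in $\hat S$. If $\alpha\cup\beta$ meets a vertex $v$ in at most $k$ points of $S$, then $(a\cdot b)_v\le f(k)+D$.*

**Proposition 7.** *If a sequence of vertices $(a_n)$ converges to a point of $\partial X$, then $a_n\rightsquigarrow\lambda$ for some $\lambda\in\mathcal E$.*

*Proof.* By Lemma 1(b) we may assume $a_n\in V$. Choose a subsequence $(b_m)$ converging to a ray $r$. The lengths of the $b_m$ tend to infinity, so $r(t)\in S^0$ for all $t\ge0$. By (L2), $\lambda=\omega(r)$ is a minimal lamination.

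Let $b_m^T$ be $b_m([0,T])$ if $S$ is closed, and $\{\infty\}\cup b_m((-\infty,T])$ otherwise. For fixed $T$ and large $m$, this is a segment.

**Step 1: $\lambda\in\mathcal E$.** Suppose not. By Lemma 1(d), some vertex $v$ is disjoint from $\lambda$. Then $r(t)$ stays a definite distance from $v$ for all large $t$. So $r$ meets $v$ at a finite number $k$ of times $t\ge0$, always transversely. For fixed $T$ and large $m$, the segment $b_m^T$ therefore meets $v$ in at most $k$ points of $S$.

*Claim. For all large $n$, some segment $\alpha_n$ of $b_n$ meets $v$ in at most $k$ points of $S$, and has its interior crossed by $r$ at two positive times if $S$ is closed, or at one positive time if $S$ has cusps.*

Assume the claim. Fix a large $n$, and take $T$ beyond these crossing times. For all large $m$, the segments $\alpha_n$ and $b_m^T$ have two common points, one of which is $\infty$ if $S$ has cusps. By (★),
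$$(b_n\cdot b_m)_v\le f(2k)+D.$$
The bound does not depend on $n$, which contradicts convergence to a boundary point.

*Proof of the claim when $S$ is closed.* For large $n$ we have $d(b_n,v)\ge3$, so $\lambda$ meets $b_n\cup v$. Since $\lambda$ misses $v$ and $b_n$ does not, $\lambda$ crosses $b_n$. Let $\alpha_n$ be a segment around a crossing point, short enough to miss $v$, and apply (L2).

*Proof of the claim when $S$ has cusps.* In the upper half-plane, lift $r$ to the imaginary axis, traversed downwards. For large $n$, the arc $b_n$ lifts to a vertical line $\operatorname{Re}z=x_n$ with $x_n\to0$, and points of equal height have equal parameter. We have $x_n\ne0$ because $r$ is not an arc.

The ray $r$ is an isolated leaf of the lamination $r\cup\lambda$. By (L3), on each side of the imaginary axis there is a lifted leaf that is a semicircle ending at $0$. For large $n$, the line $\operatorname{Re}z=x_n$ crosses one of these two semicircles at a height comparable to $|x_n|^{1/2}$. Each semicircle is a lift of $r$ or a limit of lifts of $r$. So the line also crosses a lift of $r$ at a height $y_n$ comparable to $|x_n|^{1/2}$.

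Let $\alpha_n$ be the segment given by the part of this line at height at least $y_n/2$. Then $r$ crosses its interior. Throughout $\alpha_n$ we have
$$\operatorname{dist}(b_n(t),r(t))\le 2|x_n|/y_n\longrightarrow0.$$
The ray $r$ crosses $v$ exactly $k$ times and eventually stays a definite distance from it. So for large $n$, the segment $\alpha_n$ meets $v$ in at most $k$ points of $S$. This proves the claim and Step 1.

**Step 2: $a_n\rightsquigarrow\lambda$.** Suppose not. Then some subsequence $(c_n)$ has a Hausdorff limit not containing $\lambda$, and converges to a ray $s$ in that limit. By Lemma 1(c), $s$ crosses $\lambda$.

Take a segment $\sigma$ of $s$ whose interior crosses $\lambda$. By (L2), $r$ crosses the interior of $\sigma$ twice during some time interval $(0,T)$. Let $\sigma_n$ be the segment of $c_n$ with the same parameter interval as $\sigma$. For large $n$, the segments $\sigma_n$ and $b_n^T$ cross at least twice. They have bounded length in $S^0$, so they meet $o$ a bounded number of times. By (★), the products $(c_n\cdot b_n)$ are bounded. This again contradicts convergence to a boundary point. ∎

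## 6. Proof of the theorem

By §4, for each $L\in\mathcal E$ there is a sequence of vertices with $e_k\rightsquigarrow L$ and $e_k\to F(L)$.

**Bijectivity.** Propositions 7 and 6 show that $F$ is surjective. Suppose $F(L)=F(L')$, and interleave sequences as above for $L$ and $L'$. The result converges to a boundary point, so by Proposition 7 it converges coarsely to some $\lambda\in\mathcal E$. A Hausdorff accumulation point of the first sequence then contains both $L$ and $\lambda$. They do not cross, so $L=\lambda$ by Lemma 1(a). Likewise $L'=\lambda$.

**The convergence criterion.** Propositions 6 and 7, together with injectivity, give for every sequence of vertices
$$a_n\to F(L)\iff a_n\rightsquigarrow L.\tag{4}$$
In particular, $F$ does not depend on the chosen measures. Mapping classes preserve both kinds of convergence, so $F$ is equivariant.

**Continuity of $F$ and $F^{-1}$.** Let $L_n,L\in\mathcal E$. Choose vertices $a_n$ with
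$$h(L_n,a_n)<1/n\qquad\text{and}\qquad(a_n\cdot F(L_n))>n.$$
Consider a subsequence along which $L_n$ and $a_n$ have Hausdorff limits $\Lambda$ and $\Lambda'$. Then $\Lambda\subseteq\Lambda'$, so $L\subseteq\Lambda$ implies $L\subseteq\Lambda'$. Conversely, if $L\subseteq\Lambda'$, then $\Lambda$ does not cross $L$, so $L\subseteq\Lambda$ by Lemma 1(a). This proves the first equivalence below. The second is (4), and the third follows from (1):
$$L_n\rightsquigarrow L\iff a_n\rightsquigarrow L\iff a_n\to F(L)\iff F(L_n)\to F(L).$$
Both spaces are first countable, so $F$ is a homeomorphism. ∎
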